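\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage{thm-restate}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\MC}{C_{\wedge}}
\newcommand{\Sel}{\mathsf{Sel}}
\newcommand{\LExt}{\mathsf{LExt}}
\newcommand{\DAExt}{\mathsf{DAExt}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lin}{lin}

\title{Sphere Packing and Multiplicative Complexity}
\author{Claude}
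\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multiplicative complexity of a function is the number of AND gates needed to compute it when XOR gates are free. We construct a polynomial-time computable function from $n$ bits to $n$ bits with multiplicative complexity at least $(5/2+1/3000)n$. The previous record, due to Braulov et al., was $5n/2-O(\log n)$.

Our main tool is a sphere-packing bound for circuits of arbitrary depth. Boyar and Find showed that a circuit with one layer of AND gates can compute a highly nonlinear function only if it contains a good linear code. Their argument breaks down when AND gates feed one another. We prove that the Hamming bound for this code nevertheless holds in every circuit.

As further consequences, multiplication in $\F_{2^n}$ requires $2.93n$ AND gates in unrestricted circuits, inversion in $\F_{2^n}$ requires $2.1n$, and an explicit function with $n$ inputs and $m=\mathrm{poly}(n)$ outputs requires $m+\Omega(n\log(m/n))$.
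\end{abstract}

\tableofcontents

\section{Introduction}

A basic question of circuit complexity is how many nonlinear operations an explicit function needs. Almost every Boolean function of $n$ variables needs $\Theta(2^{n/2})$ of them \cite{BPP00}. For functions computable in polynomial time, only linear lower bounds with small constants are known. Lower bounds on total circuit size say little about this question, because the linear part of a circuit may be arbitrarily dense at no charge.

The model is the following. An \emph{XOR--AND circuit} is a sequence of AND gates. Each gate multiplies two affine functions, over $\F_2$, of the inputs and the earlier gates, and each output is an affine function of the inputs and the gates. The \emph{multiplicative complexity} $\MC(F)$ is the least number of gates in such a circuit for $F$. There is no restriction on depth.

For functions with many outputs, the standard technique is \emph{output elimination}. If there are $m$ outputs, then some nonzero sum of them does not involve the last $m-1$ gates. Thus every output is worth one gate. In the language of coding theory this is the Singleton bound, and for circuits with a single layer of AND gates it can be replaced by much stronger bounds on binary codes. For unrestricted circuits, the best explicit lower bounds have all used the rate of one gate per output.

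We show that this rate can be beaten in circuits of any depth. We then use this to improve the best lower bound for explicit functions from $n$ bits to $n$ bits.

\subsection{Prior and Related work}

\paragraph{Explicit functions.}
Schnorr's degree argument \cite{Sch88} gives $\MC(f)\ge n-1$ for the conjunction of $n$ bits. Boyar and Find \cite{BF18} combined it with output elimination to obtain $2n-3$ for a function with $n$ outputs.

Very recently, Braulov, Chukhin, Kulikov, Levitskii, Levtsov, Mihajlin and Smal \cite{BCK26} proved a lower bound of $3n/2-O(\log n)$ for one output and, again by output elimination, of $5n/2-O(\log n)$ for $n$ outputs. Their hard functions come from directional affine dispersers \cite{GPT22}. They find two inputs that the upper part of the circuit cannot distinguish, and extend them to a subspace on which a directional derivative is constant. Golovnev and Gurumukhani \cite{GG26} had used this passage from a collision to a constant derivative for quadratic maps. Our lower bound for $n$ outputs uses it too.

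\paragraph{Nonlinearity and codes.}
The \emph{linearity} of $F\colon\F_2^n\to\F_2^m$ is the largest correlation between a nonzero sum of its outputs and a linear function:
\[
\lin(F)=\max_{\lambda\ne0,\ \alpha}\Bigl|\E_x(-1)^{\ip{\lambda}{F(x)}+\ip{\alpha}{x}}\Bigr| .
\]
Suppose that $\lin(F)\le 2^{-d}$. Boyar and Find \cite{BF18} showed that a circuit for $F$ with $M$ AND gates, all in one layer, yields a binary linear code of length $M$, dimension $m$ and distance at least $d$. They deduced that such circuits need $2.32n$ gates to compute an almost bent function, that is, a function with $m=n$ and the optimal linearity $2^{-(n-1)/2}$. For unrestricted circuits, output elimination gives only $M\ge m+d-1$, which is about $1.5n$ for these functions.

\paragraph{Multiplication and inversion.}
The connection with codes also underlies the bound of $3.52n$ of Brown and Dobkin \cite{BD80} for multiplying polynomials over $\F_2$ by bilinear circuits. An unrestricted circuit can exploit the identity $x^2=x$, so bilinear lower bounds do not carry over to it. Output elimination gives $2n-1$ for multiplication in $\F_{2^n}$ and $2n-3$ for inversion. We are not aware of better published bounds for unrestricted circuits.

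\subsection{Our results}

\paragraph{Explicit functions with $n$ outputs.}
Our main result is the following.

\begin{restatable}{maintheorem}{ThmRecord}\label{thm:record}
There is a polynomial-time computable function $F\colon\F_2^n\to\F_2^n$ such that, for all large enough $n$,
\[
\MC(F)\ge\Bigl(\frac52+\frac1{3000}\Bigr)n .
\]
\end{restatable}

The numerical gain is small, but it is linear in $n$. The constant $5/2$ is the sum of three dimension counts ($n$ linear restrictions, $n/2$ gates made to collide, and $n$ outputs), and Theorem~\ref{thm:record} shows that one can go past their sum. We do not improve the bound of $3n/2$ for a single output.

\paragraph{Highly nonlinear functions.}
The technique behind Theorem~\ref{thm:record} gives a general trade-off between linearity and multiplicative complexity.

\begin{restatable}{maintheorem}{ThmPacking}\label{thm:packing}
Let $\rho$ be a positive integer, and let $F\colon\F_2^n\to\F_2^m$ satisfy $\lin(F)\le4^{-\rho-1}$. If an XOR--AND circuit with $M$ gates computes $F$, then
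\[
\binom M\rho\le2^{M-m+2}.
\]
\end{restatable}

For a circuit with one layer, the code of Boyar and Find corrects $\rho$ errors, and the Hamming bound gives $\binom M\rho\le2^{M-m}$. Theorem~\ref{thm:packing} says that the same inequality holds at any depth, up to a factor of $4$.

\paragraph{Finite field arithmetic.}
Theorem~\ref{thm:packing} applies directly to several familiar functions. We identify $\F_{2^n}$ with $\F_2^n$ using any basis.

\begin{restatable}{maintheorem}{ThmField}\label{thm:field}
The following hold for all large enough $n$.
\begin{enumerate}
\item Multiplication in $\F_{2^n}$ has multiplicative complexity more than $2.93n$. So does multiplication of two polynomials of degree less than $n$ over $\F_2$.
\item Inversion in $\F_{2^n}$ (with $0^{-1}=0$) and every almost bent function on $\F_2^n$ have multiplicative complexity more than $2.1n$.
\item For $n\le m\le\mathrm{poly}(n)$, the function that maps $x\in\F_{2^n}$ to the first $m$ bits of $(x^3,x^5,x^7,\dots)$ has multiplicative complexity at least $m+(1/4-o(1))\,n\log(4m/n)$.
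\end{enumerate}
\end{restatable}

In the last item, the excess over the trivial bound $m$ is superlinear in $n$ as soon as $m=\omega(n)$. Output elimination together with the known single-output bounds gives an excess of only $O(n)$.

\subsection{Proof overview}

\subsubsection{Highly nonlinear functions}

Regard the values of the $M$ gates as free variables $z_1,\dots,z_M$, alongside the inputs. If the $i$th gate multiplies $p_i$ and $q_i$, then $\xi_i=(-1)^{z_i+p_iq_i}$ tests whether that gate was evaluated correctly. We use the function
\[
h=\sum_{|S|=\rho}\ \prod_{i\in S}\xi_i .
\]
On a correct computation, $h$ equals $\binom M\rho$. On a uniformly random assignment the tests are independent signs, because each involves a fresh variable, and so the $L_2$ norm of $h$ is only $\binom M\rho^{1/2}$. Also, $h$ has small Fourier $L_1$ norm. None of these facts depends on the depth of the circuit.

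Group the Fourier characters of $h$ by their class modulo the inputs and the outputs. There are $2^{M-m}$ classes. Two characters in the same class differ by a parity of inputs and outputs, so they are nearly orthogonal on correct computations if $F$ is highly nonlinear. By Cauchy--Schwarz, $h$ can then be large on correct computations only if the number of classes is about $\binom M\rho$ or more.

This second-moment argument is close in spirit to the proofs that small-bias sets contain points far from any low-dimensional subspace \cite{AS10,AC15}. Here it is applied to tests that depend nonlinearly on one another.

\subsubsection{Explicit functions with $n$ outputs}

Split the circuit into $n-k$ bottom gates, about $n/2$ middle gates, and $n+g$ top gates. We aim to rule out such circuits for some $g>k$.

\paragraph{Removing the bottom and the middle.}
As in \cite{BCK26}, there is a direction $a\ne0$ and an affine subspace $U$ of dimension at least $k$ on which every bottom and middle gate has a constant derivative in direction $a$. On $U$, the derivative of $F$ is then an affine function of the derivatives of the top gates.

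\paragraph{Testing the derivatives of the top gates.}
The tests above cannot be used for the top gates. They involve the values of the middle gates, over which we have no control. But one constraint involves derivatives alone: if a gate receives the same two input bits at $u$ and at $u+a$, then its derivative at $u$ is zero. We call such a gate \emph{inactive}. An averaging argument, as in the Plotkin bound, lets us choose $U$ and $a$ so that on a noticeable fraction of $U$, about a quarter of the top gates are inactive.

These weaker tests still support the sphere-packing argument. If the derivative of $F$ on $U$ has bias about $2^{-k/2}$, then we can take $k\approx8\rho$ and $g\approx\log\binom n\rho-4\rho$. The net gain $\log\binom n\rho-12\rho$ is linear in $n$ for $\rho=n/4096$.

\subsubsection{Constructing the hard function}

We need bias close to $2^{-k/2}$ on subspaces of dimension $k\approx n/500$. This is far smaller than the error of any explicit seedless extractor that we know of. With a short seed $\sigma$ it is easy: map $U$ linearly onto a field of size about $2^k$, and apply a polynomial. For most seeds, Weil's bound shows that the resulting function $F_\sigma$ has the required bias.

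We let a directional affine extractor compute the seed from the input, and set $F(x)=F_{\Sel(x)}(x)$. Using one extractor to seed another is a standard device (see, e.g., \cite{GRS06}). We do not claim that $F$ itself has small bias. The sphere-packing argument bounds the expectation of a nonnegative function, so it is enough that $F$ agrees with one good $F_\sigma$ on a $2^{-o(n)}$ fraction of the pairs $(u,u+a)$.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects the preliminaries. Section~\ref{sec:packing} proves the sphere-packing lemma and Theorems~\ref{thm:packing} and~\ref{thm:field}. Section~\ref{sec:record} proves Theorem~\ref{thm:record}, using a function that is constructed in Section~\ref{sec:construction}. Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. Logarithms are to base $2$, and $H$ is the binary entropy function. For a constant $0<p<1$ and $\rho=pM+o(M)$, we have $\log\binom M\rho=H(p)M+o(M)$. Random variables are set in boldface, $\U_m$ is uniform on $m$ bits, and closeness of distributions is measured in statistical distance.

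\subsection{XOR--AND circuits}

\begin{definition}
An \emph{XOR--AND circuit} with $M$ gates on an input $x\in\F_2^n$ is a sequence of gates $g_i=p_i\cdot q_i$ for $i\in[M]$, where $p_i$ and $q_i$ are affine functions of $x,g_1,\dots,g_{i-1}$. Its outputs are affine functions of $x,g_1,\dots,g_M$. We write $g_i(x)$, $p_i(x)$ and $q_i(x)$ for the values on input $x$.
\end{definition}

By adding gates $0\cdot0$, a function $F$ can be computed with exactly $M$ gates for every $M\ge\MC(F)$.

\subsection{Fourier analysis and small bias}

Every $h\colon\F_2^N\to\mathbb R$ has an expansion $h(z)=\sum_v\hat h(v)(-1)^{\ip vz}$. We write $\|h\|_2^2=\E_z h(z)^2=\sum_v\hat h(v)^2$ and $\|\hat h\|_1=\sum_v|\hat h(v)|$. The latter norm is subadditive and submultiplicative. It is at most $1$ for the indicator function of an affine subspace.

A random vector $\Y\in\F_2^K$ is \emph{$\eps$-biased} if $|\E(-1)^{\ip\lambda\Y}|\le\eps$ for every $\lambda\ne0$. If $\X$ is uniform, then $(\X,F(\X))$ is $\lin(F)$-biased.

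\subsection{Character sums}

Let $\Tr\colon\F_{2^\ell}\to\F_2$ be the trace. Every $\F_2$-linear form on $\F_{2^\ell}$ can be written as $z\mapsto\Tr(\alpha z)$, and $\Tr(z^2)=\Tr(z)$. A representation of $\F_{2^\ell}$ can be found deterministically in time $\mathrm{poly}(\ell)$ \cite{Sho90}.

\begin{theorem}[Weil; see {\cite[Theorems 5.38 and 5.45]{LN97}}]\label{thm:weil}
If $P\in\F_{2^\ell}[z]$ has odd degree $e$, then $\bigl|\sum_z(-1)^{\Tr P(z)}\bigr|\le(e-1)2^{\ell/2}$. If $\lambda,\alpha\in\F_{2^\ell}$ and $\lambda\ne0$, then $\bigl|\sum_{z\ne0}(-1)^{\Tr(\lambda z^{-1}+\alpha z)}\bigr|\le2\cdot2^{\ell/2}$.
\end{theorem}

\subsection{Extractors}

We use two known extractors, each for affine subspaces of linear dimension. The first is a strong linear seeded extractor.

\begin{theorem}[\cite{Tre01,RRV02}]\label{thm:lext}
Fix constants $\delta,\gamma\in(0,1)$, and let $k=\lceil\delta n\rceil$ and $\ell_0=\lfloor(1-\gamma)k\rfloor$. There is a polynomial-time computable $\LExt\colon\F_2^n\times\zo^d\to\F_2^{\ell_0}$ with $d=O(\log^2n)$ that is linear in its first argument and has the following property. If $\X$ is uniform on a set of size at least $2^k$ and $\mathbf S$ is an independent uniform seed, then $(\mathbf S,\LExt(\X,\mathbf S))$ is $\frac1{4n}$-close to uniform.
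\end{theorem}

The second is a directional affine extractor.

\begin{theorem}[\cite{LZ24}]\label{thm:daext}
For every constant $\delta\in(0,1)$ there is a polynomial-time computable $\DAExt\colon\F_2^n\to\zo^{m_0}$ with $m_0=\Omega(n)$ and the following property. If $\X$ is uniform on an affine subspace of dimension at least $\delta n$ and $a\ne0$, then $(\DAExt(\X),\DAExt(\X+a))$ is $2^{-\Omega(n)}$-close to $(\U_{m_0},\DAExt(\X+a))$.
\end{theorem}

Applying this to $\X+a$ as well shows that the pair is $2^{-\Omega(n)}$-close to uniform. We will use only $O(\log^2n)$ of the output bits.

\section{Highly nonlinear functions}\label{sec:packing}

This section proves Theorems~\ref{thm:packing} and~\ref{thm:field}. We first derive the second from the first, which is proved in Section~\ref{sec:packingproof}.

\ThmField*
\begin{proof}
(1) For $\lambda\ne0$, averaging over $y$ first shows that $|\E_{x,y}(-1)^{\Tr(\lambda xy+\alpha x+\alpha'y)}|=2^{-n}$. So Theorem~\ref{thm:packing} applies with $m=n$ and $\rho=\lfloor n/2\rfloor-1$. A circuit with $M=\lfloor2.93n\rfloor$ gates would give $2.93\,H(1/5.86)\le1.93+o(1)$, whereas $2.93\,H(1/5.86)>1.931$. The claim for polynomials follows because reduction modulo an irreducible polynomial is a linear map.

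(2) These functions have linearity at most $3\cdot2^{-n/2}$; for inversion, use Theorem~\ref{thm:weil}. So Theorem~\ref{thm:packing} applies with $m=n$ and $\rho=n/4-O(1)$. A circuit with $M=\lfloor2.1n\rfloor$ gates would give $2.1\,H(1/8.4)\le1.1+o(1)$, whereas $2.1\,H(1/8.4)>1.105$.

(3) Let $J=\lceil m/n\rceil$. A nonzero sum of outputs plus a linear function has the form $\Tr P(x)$, where $P$ has odd degree at most $2J+1$. By Theorem~\ref{thm:weil}, the linearity is at most $2J\cdot2^{-n/2}$, so we may take $\rho=n/4-O(\log n)$. Let $M$ be the multiplicative complexity. Then $M\ge m$, since otherwise some nonzero sum of outputs would involve no gate and would be affine. Theorem~\ref{thm:packing} now gives
\[
M-m+2\ge\log\binom M\rho\ge\rho\log(m/\rho)\ge(1/4-o(1))\,n\log(4m/n).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:packing}}\label{sec:packingproof}

The following lemma is the core of the paper. We state it in enough generality to cover its second use, in Section~\ref{sec:record}.

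\begin{lemma}[Sphere-packing lemma]\label{lem:packing}
Let $1\le\rho\le w\le r\le N$ be integers. For $i\in[r]$, let $\phi_i\colon\F_2^N\to[-1,1]$ depend only on the first $N-r+i-1$ coordinates and satisfy $\|\hat\phi_i\|_1\le\beta$. Define the tests
\[
\xi_i(z)=\phi_i(z)\,(-1)^{z_{N-r+i}} .
\]
Let $\pi\colon\F_2^N\to\F_2^K$ be affine. Let $\Z\in\F_2^N$ and $\Y\in\F_2^K$ be jointly distributed, with $\Y$ being $\eps$-biased. Suppose that on an event $E$,
\begin{enumerate}
\item $\Y=\pi(\Z)$, and
\item all the values $\xi_i(\Z)$ lie in $\zo$, and at least $w$ of them equal $1$.
\end{enumerate}
Then
\[
\Pr[E]\cdot\frac{\binom w\rho}{\binom r\rho}\le\sqrt{\frac{2^{N-K}}{\binom r\rho}}+\beta^\rho\sqrt\eps .
\]
\end{lemma}

\begin{proof}
For $0\le j\le r$ and $e\ge0$, let $h_{j,e}$ be the elementary symmetric polynomial of degree $e$ in $\xi_1,\dots,\xi_j$. Let $h=h_{r,\rho}$. On the event $E$ we have $h(\Z)\ge\binom w\rho$.

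We first bound two norms of $h$. Each $\xi_i$ has Fourier $L_1$ norm at most $\beta$, so
\begin{equation}\label{eq:l1}
\|\hat h\|_1\le\beta^\rho\binom r\rho .
\end{equation}
For $j,e\ge1$ we have $h_{j,e}=h_{j-1,e}+\xi_jh_{j-1,e-1}$. The two summands are orthogonal, since the coordinate $z_{N-r+j}$ enters their product only through the factor $(-1)^{z_{N-r+j}}$. As $|\xi_j|\le1$, this gives $\|h_{j,e}\|_2^2\le\|h_{j-1,e}\|_2^2+\|h_{j-1,e-1}\|_2^2$. The base cases are $h_{j,0}=1$, and $h_{0,e}=0$ for $e\ge1$. By induction and Pascal's rule,
\begin{equation}\label{eq:l2}
\|h\|_2^2\le\binom r\rho .
\end{equation}

Write $\pi(z)=Rz+c$ for a matrix $R$ and a vector $c$. For $v\in\F_2^N$ and $y\in\F_2^K$, define
\[
\Psi_v(y)=\sum_{\lambda\in\F_2^K}\hat h(v+R^{\top}\lambda)\,(-1)^{\ip\lambda{y+c}} .
\]
If $y=\pi(z)$, then $\ip\lambda{y+c}=\ip{R^\top\lambda}z$, and therefore
\[
\sum_v(-1)^{\ip vz}\Psi_v(y)=\sum_\lambda\sum_v\hat h(v+R^\top\lambda)(-1)^{\ip{v+R^\top\lambda}z}=2^Kh(z).
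\]
Hence the nonnegative random variable $\sum_v|\Psi_v(\Y)|$ is at least $2^K\binom w\rho$ on $E$. It follows that
\begin{equation}\label{eq:lower}
2^K\binom w\rho\Pr[E]\le\sum_v\E|\Psi_v(\Y)| ,
\end{equation}
where the expectation is not conditioned on $E$.

It remains to bound the right-hand side. Put $A_v=\sum_\lambda\hat h(v+R^\top\lambda)^2$ and $B_v=\sum_\lambda|\hat h(v+R^\top\lambda)|$. Expanding the square and using that $\Y$ is $\eps$-biased, we get $\E\,\Psi_v(\Y)^2\le A_v+\eps B_v^2$. So $\E|\Psi_v(\Y)|\le\sqrt{A_v}+\sqrt\eps B_v$. Moreover, $\sum_vA_v=2^K\|h\|_2^2$ and $\sum_vB_v=2^K\|\hat h\|_1$. By Cauchy--Schwarz,
\[
\sum_v\E|\Psi_v(\Y)|\le2^{(N+K)/2}\|h\|_2+2^K\sqrt\eps\,\|\hat h\|_1 .
\]
Combine this with \eqref{eq:l1}, \eqref{eq:l2} and \eqref{eq:lower}, and divide by $2^K\binom r\rho$.
\end{proof}

We now apply the lemma to the computation of a circuit on a random input.

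\ThmPacking*
\begin{proof}
We may assume that $M\ge\rho$. Let $N=n+M$, and regard a point of $\F_2^N$ as an assignment to the inputs and the gates, in this order. Then $p_i$ and $q_i$ are affine functions of the first $n+i-1$ coordinates. Let
\[
\phi_i=(-1)^{p_iq_i}=\tfrac12\bigl(1+(-1)^{p_i}+(-1)^{q_i}-(-1)^{p_i+q_i}\bigr),
\]
so that $\|\hat\phi_i\|_1\le2$. Let $\pi$ be the affine map that reads off the $n$ inputs and the $m$ outputs, so $K=n+m$.

For a uniform $\X$, let $\Z=(\X,g_1(\X),\dots,g_M(\X))$ and $\Y=(\X,F(\X))$. Then $\Y$ is $4^{-\rho-1}$-biased. We always have $\Y=\pi(\Z)$ and $\xi_i(\Z)=1$ for all $i$. Lemma~\ref{lem:packing}, with $w=r=M$ and $\Pr[E]=1$, gives
\[
1\le\sqrt{2^{M-m}\Big/\binom M\rho}+\frac12 ,
\]
which is the claim.
\end{proof}

\section{Explicit functions with $n$ outputs}\label{sec:record}

This section proves Theorem~\ref{thm:record}. The lower bound holds for every function of the following kind.

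\begin{definition}[Self-seeded function]\label{def:seeded}
A function $F\colon\F_2^n\to\F_2^m$ is \emph{$(k,s,\eps)$ self-seeded} if $F(x)=F_{\Sel(x)}(x)$ for a function $\Sel\colon\F_2^n\to\zo^s$ and functions $F_\sigma\colon\F_2^n\to\F_2^m$, $\sigma\in\zo^s$, with the following properties. For every affine subspace $U$ of dimension at least $k$ and every $a\ne0$, if $\X$ is uniform on $U$, then
\begin{enumerate}
\item $(\Sel(\X),\Sel(\X+a))$ is $(2^{-s}/n)$-close to uniform, and
\item $F_\sigma(\X)+F_\sigma(\X+a)$ is $\eps$-biased for all but a $1/n$ fraction of the seeds $\sigma$.
\end{enumerate}
We call a seed \emph{good} for $(U,a)$ if the bias bound in the second property holds for it, and \emph{bad} otherwise.
\end{definition}

Section~\ref{sec:construction} constructs such functions with a nearly optimal exponent in the bias.

\begin{restatable}{theorem}{ThmConstruction}\label{thm:construction}
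For all constants $\delta,\gamma\in(0,1)$ and all large enough $n$, there is a polynomial-time computable $(k,s,\eps)$ self-seeded function $F\colon\F_2^n\to\F_2^n$ with $k=\lceil\delta n\rceil$, $s=O(\log^2n)$ and $\eps\le2^{-(1-\gamma)k/2}$.
\end{restatable}

Section~\ref{sec:recordproof} proves the following lower bound.

\begin{restatable}[Technical version of Theorem~\ref{thm:record}]{theorem}{ThmTechnical}\label{thm:technical}
Let $F\colon\F_2^n\to\F_2^m$ be $(k,s,\eps)$ self-seeded, where $k\le n$. Let $t,r,\rho$ be positive integers, and let $w=\lfloor r/4-4r/n\rfloor$. Suppose that $2t+s+\log n\le n$, that $\rho\le w$, and that
\[
\frac1{n2^{2s}}\cdot\frac{\binom w\rho}{\binom r\rho}>\sqrt{\frac{2^{r-m}}{\binom r\rho}}+\sqrt\eps .
\]
Then $\MC(F)>n-k+t+r$.
\end{restatable}

The main theorem follows by a choice of parameters.

\ThmRecord*
\begin{proof}
Take $F$ from Theorem~\ref{thm:construction} with $\delta=8.02/4096$ and $\gamma=0.001$. Let
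\[
\rho=\lfloor n/4096\rfloor,\qquad r=n+\lfloor9.43\rho\rfloor,\qquad t=\lfloor(n-s-\log n)/2\rfloor .
\]
We check the hypothesis of Theorem~\ref{thm:technical} for large $n$.

For the left-hand side, $\binom w\rho/\binom r\rho\ge((w-\rho)/r)^\rho$ and $(w-\rho)/r\ge1023/4096-o(1)$. Since $\log(4096/1023)<2.0015$ and $n2^{2s}=2^{o(\rho)}$, the left-hand side is at least $2^{-2.002\rho}$.

For the right-hand side, $4096\,H(1/4096)>13.442$, so $\binom r\rho\ge\binom n\rho\ge2^{13.44\rho}$. The first term is thus at most $2^{(9.43-13.44)\rho/2}=2^{-2.005\rho}$. The second term is at most $2^{-0.999\cdot8.02\rho/4}\le2^{-2.0029\rho}$. Their sum is less than $2^{-2.002\rho}$, as required.

Theorem~\ref{thm:technical} gives
\[
\MC(F)>n-k+t+r=\frac52n+\frac{9.43-8.02}{4096}\,n-O(\log^2n),
\]
and $1.41/4096>1/3000$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:technical}}\label{sec:recordproof}

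For an affine subspace $U\subseteq\F_2^n$ and a vector $a\in\F_2^n$, the \emph{class} $(U,a)$ is the set of ordered pairs $\{(u,u+a):u\in U\}$. Within a class we write $\Delta f(u)=f(u)+f(u+a)$.

Braulov et al.\ \cite[Lemma 3.4]{BCK26} showed that a circuit can be made affine on a large subspace that contains any two given points. We need a version that treats all pairs at once, and their argument provides it.

\begin{lemma}[Partition into classes]\label{lem:classes}
Let $g_1,\dots,g_j$ be the first $j\le n$ gates of an XOR--AND circuit on $n$ inputs. Then $\F_2^n\times\F_2^n$ can be partitioned into classes $(U,a)$ with $\dim U\ge n-j$ such that, in each class, $g_1,\dots,g_j$ are affine on $U$ and $\Delta g_1,\dots,\Delta g_j$ are constant on $U$.
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$, take the classes $(\F_2^n,a)$.

Consider a class $(U,a)$ of the partition for $j-1$. The functions $p_j$ and $q_j$ are affine on $U$, and $b=(\Delta p_j,\Delta q_j)\in\F_2^2$ is constant on $U$. Choose a nonzero linear form $\mu$ on $\F_2^2$ with $\mu(b)=0$, and split $U$ according to the value of $\mu(p_j(u),q_j(u))$. Each nonempty part is an affine subspace of codimension at most $1$ in $U$.

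On the part where the value is $c$, both $(p_j(u),q_j(u))$ and $(p_j(u+a),q_j(u+a))$ lie in the two-element set $\mu^{-1}(c)$. On this set, the product of the two coordinates agrees with some affine function $A$. So on this part $g_j(u)=A(p_j(u),q_j(u))$ is affine, and $\Delta g_j=A(b)+A(0)$ is constant.
\end{proof}

\ThmTechnical*
\begin{proof}
Suppose that a circuit with exactly $n-k+t+r$ gates computes $F$. Call the first $n-k$ gates the \emph{bottom} gates, the next $t$ the \emph{middle} gates, and the last $r$ the \emph{top} gates. Fix the partition that Lemma~\ref{lem:classes} gives for the bottom gates. All its subspaces have dimension at least $k$.

\paragraph{Colliding pairs.}
Each of the $2t$ factors of the middle gates is an affine function of the inputs and the bottom gates, plus a sum of earlier middle gates. Collect these $2t$ affine functions into a map $T\colon\F_2^n\to\F_2^{2t}$. If $T(x)=T(x')$, then by induction every middle gate has the same value on $x$ and on $x'$. Let
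\[
\cP=\{(x,x'):T(x)=T(x')\},\qquad\cQ=\{(x,x')\in\cP:\Sel(x)=\Sel(x')\}.
\]
Since $\Delta T$ is constant in each class, $\cP$ is a union of classes.

We will use the following consequence of Cauchy--Schwarz three times: if each class of an equivalence relation is split into at most $L$ parts, then at least a $1/L$ fraction of the related ordered pairs remain related. The first two uses give
\begin{equation}\label{eq:pairs}
|\cP|\ge2^{2n-2t},\qquad|\cQ|\ge2^{-s}|\cP|\ge n2^n .
\end{equation}

\paragraph{Useful pairs.}
A top gate $g_i$ is \emph{inactive} for a pair $(x,x')$ if $p_i(x)=p_i(x')$ and $q_i(x)=q_i(x')$. Call a pair $(x,x')\in\cQ$ \emph{useful} if
\begin{enumerate}
\item[(a)] at least $w$ top gates are inactive for it,
\item[(b)] $x\ne x'$, and
\item[(c)] the seed $\Sel(x)=\Sel(x')$ is good for the class that contains the pair.
\end{enumerate}
We claim that at least $|\cQ|/n$ pairs are useful.

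The set $\cQ$ is an equivalence relation, and $(p_i,q_i)$ takes at most four values. So each top gate is inactive for at least a quarter of the pairs in $\cQ$, and the average number of inactive top gates is at least $r/4$. If a fraction $\theta$ of $\cQ$ satisfies (a), then this average is at most $\theta r+w\le\theta r+r/4-4r/n$. Hence $\theta\ge4/n$.

By \eqref{eq:pairs}, the $2^n$ pairs that violate (b) form at most a $1/n$ fraction of $\cQ$.

Now consider a class $(U,a)\subseteq\cP$ with $a\ne0$. It has at most $2^s/n$ bad seeds. By the first property in Definition~\ref{def:seeded}, the fraction of $u\in U$ for which $\Sel(u)$ and $\Sel(u+a)$ are equal to the same bad seed is at most
\[
\frac{2^s}n\cdot2^{-2s}+\frac{2^{-s}}n=\frac{2\cdot2^{-s}}n .
\]
Summing over the classes and using \eqref{eq:pairs}, at most $2|\cQ|/n$ pairs of $\cQ$ satisfy (b) but violate (c). Since $4/n-1/n-2/n=1/n$, the claim follows.

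\paragraph{Choosing a class and a seed.}
By the claim and \eqref{eq:pairs}, the useful pairs form at least a $2^{-s}/n$ fraction of $\cP$. They therefore form at least this fraction of some class $(U,a)\subseteq\cP$, and $a\ne0$ by (b). Let $\X$ be uniform on $U$. Averaging over the $2^s$ seeds, we find a seed $\sigma$ for which the event
\[
E=\{(\X,\X+a)\text{ is useful and }\Sel(\X)=\sigma\}
\]
has probability at least $1/(n2^{2s})$. By (c), the seed $\sigma$ is good for $(U,a)$. So
\[
\Y=F_\sigma(\X)+F_\sigma(\X+a)
\]
is $\eps$-biased. On the event $E$ both points have seed $\sigma$, and so $\Y=\Delta F(\X)$.

\paragraph{Applying the sphere-packing lemma.}
Renumber the top gates as $g_1,\dots,g_r$, and let $\Z=(\Delta g_1(\X),\dots,\Delta g_r(\X))$. On $U$, the derivatives of the inputs and of the bottom gates are constant, and those of the middle gates are zero. This has two consequences:
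\begin{itemize}
\item There is an affine map $\pi\colon\F_2^r\to\F_2^m$ with $\Delta F(\X)=\pi(\Z)$.
\item For each $i\in[r]$ there are affine functions $P_i,Q_i$ of $z_1,\dots,z_{i-1}$ with $\Delta p_i(\X)=P_i(\Z)$ and $\Delta q_i(\X)=Q_i(\Z)$.
\end{itemize}
Let $\phi_i$ be the indicator function of $\{z\in\F_2^r:P_i(z)=Q_i(z)=0\}$. This set is an affine subspace or is empty, so $\|\hat\phi_i\|_1\le1$. Let $\xi_i(z)=\phi_i(z)(-1)^{z_i}$.

If gate $i$ is inactive for $(\X,\X+a)$, then $\phi_i(\Z)=1$ and $\Delta g_i(\X)=0$, so $\xi_i(\Z)=1$. Otherwise $\phi_i(\Z)=0$, so $\xi_i(\Z)=0$. By (a), at least $w$ of the tests equal $1$ on $E$. Also $\Y=\pi(\Z)$ on $E$. Lemma~\ref{lem:packing}, with $N=r$, $K=m$ and $\beta=1$, gives
\[
\frac1{n2^{2s}}\cdot\frac{\binom w\rho}{\binom r\rho}\le\sqrt{\frac{2^{r-m}}{\binom r\rho}}+\sqrt\eps ,
\]
contrary to the hypothesis.
\end{proof}

\section{Construction of a self-seeded function}\label{sec:construction}

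This section constructs the hard function used in Theorem~\ref{thm:record}.

\ThmConstruction*
\begin{proof}
Let $\LExt$ be the extractor of Theorem~\ref{thm:lext} for the constants $\delta$ and $\gamma/2$. It has seed length $d=O(\log^2n)$ and output length $\ell_0=\lfloor(1-\gamma/2)k\rfloor$. Let $j=\lceil\log(2n^2)\rceil$, and put $\ell=\ell_0+j$ and $s=d+j$. View a seed as a pair $\sigma=(\sigma_1,\tau)\in\zo^d\times\F_{2^j}$, and define the linear map
\[
L_\sigma(x)=\Bigl(\LExt(x,\sigma_1),\ \sum_{i=1}^nx_i\tau^{i-1}\Bigr)\in\F_2^\ell .
\]
Identify $\F_2^\ell$ with $\F_{2^\ell}$, and let $J=\lceil n/\ell\rceil=O(1)$. Let $\Phi(z)$ consist of the first $n$ bits of
\[
(z^7,z^{11},\dots,z^{4J+3}).
\]
Set $F_\sigma=\Phi\circ L_\sigma$. Let $\Sel$ be the first $s$ output bits of the extractor of Theorem~\ref{thm:daext} for the constant $\delta$. The function $F(x)=F_{\Sel(x)}(x)$ is computable in polynomial time.

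Fix an affine subspace $U$ of dimension at least $k$ and a vector $a\ne0$, and let $\X$ be uniform on $U$. The first property in Definition~\ref{def:seeded} holds because $2^{-\Omega(n)}\le2^{-s}/n$ for large $n$. We now prove the second.

\paragraph{Most seeds give a large image and a nonzero direction.}
If $\LExt(\cdot,\sigma_1)$ does not map $U$ onto $\F_2^{\ell_0}$, then the image lies in a hyperplane, and $\LExt(\X,\sigma_1)$ is at distance at least $1/2$ from uniform. By Theorem~\ref{thm:lext}, this happens for at most a $1/(2n)$ fraction of the $\sigma_1$. The nonzero polynomial $\sum_ia_i\tau^{i-1}$ has fewer than $n$ roots, which is at most a $1/(2n)$ fraction of $\F_{2^j}$.

Thus, for all but a $1/n$ fraction of the seeds, $W=L_\sigma(U)$ is an affine subspace of $\F_2^\ell$ of codimension at most $j$, and $b=L_\sigma(a)$ is nonzero. Fix such a seed. Note that $L_\sigma(\X)$ is uniform on $W$.

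\paragraph{Bounding the bias.}
A nonzero sum of the output bits of $\Phi$ has the form $\Tr P(z)$ for a nonzero polynomial $P(z)=\sum_{i=1}^J\lambda_iz^{4i+3}$. Let $e$ be the degree of $P$ and $\lambda$ its leading coefficient. For $\alpha\in\F_{2^\ell}$, consider
\[
Q(z)=P(z)+P(z+b)+\alpha z .
\]
Since $e\equiv3\pmod4$, both $e$ and $\binom e2$ are odd. The other terms of $P$ have degree at most $e-4$, and $e\ge7$. Therefore
\[
Q(z)=\lambda b\,z^{e-1}+\lambda b^2z^{e-2}+(\text{terms of degree at most }e-3).
\]
Under the trace, we may replace the first term by $\sqrt{\lambda b}\,z^{(e-1)/2}$, whose degree is less than $e-2$. The resulting polynomial has odd degree $e-2$, because $\lambda b^2\ne0$. By Theorem~\ref{thm:weil},
\[
\Bigl|\sum_z(-1)^{\Tr Q(z)}\Bigr|\le4J\cdot2^{\ell/2}\qquad\text{for every }\alpha .
\]
The indicator function of $W$ is an average of functions $\pm(-1)^{\Tr(\alpha z)}$, and $|W|\ge2^{\ell-j}$. Hence
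\[
\Bigl|\E_{z\in W}(-1)^{\Tr(P(z)+P(z+b))}\Bigr|\le4J\cdot2^{j-\ell/2}\le2^{-(1-\gamma)k/2}
\]
for large $n$. This is the required bound on the bias of $F_\sigma(\X)+F_\sigma(\X+a)$.
\end{proof}

\section{Conclusion and Open problems}\label{sec:open}

We close with the questions that our results leave open.

\paragraph{Explicit functions.}
\begin{itemize}
\item Improve the bound of $3n/2$ for a single output. Our gain comes from having many outputs, and the proof gives nothing new when there is only one.
\item Increase the constant in Theorem~\ref{thm:record} substantially. The proof needs the derivative of $F$ to escape a set determined by the top gates, and it uses only small bias to ensure this. A better explicit hitting set for the complements of such sets would give a better constant.
\end{itemize}

\paragraph{Highly nonlinear functions.}
\begin{itemize}
\item Do the linear programming bounds for codes also hold for unrestricted circuits? This would raise $2.93n$ to $3.52n$ for multiplication, and $2.1n$ to $2.32n$ for almost bent functions. A negative answer would show that depth helps in producing nonlinearity.
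\item Find an explicit function with $n$ inputs and $m=\mathrm{poly}(n)$ outputs whose multiplicative complexity is $m+\omega(n\log n)$.
\end{itemize}

\end{document}
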